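\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tF}{\widetilde{F}}

\title{Standard Monomials and the Canonical Basis for Type $A$:\\
A Short Proof of Triangularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{sintro}
Let $U$ be the quantized enveloping algebra of $sl_n$, let $U^-$ be its
negative part, and let $V(\lambda)$ be the irreducible module with dominant
highest weight $\lambda$. Standard tableaux index two bases of $V(\lambda)$:
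the canonical basis, and the basis dual to the standard monomials.
Littelmann \cite{litt} suggested that such bases should be triangularly
related, and Raghavan and Sankaran \cite{rs} confirmed this for type $A$.
This note gives a short proof of their theorem.

In more detail, the result is the following. As $\lambda$ grows, the duals
of the standard monomial bases stabilize to a basis of $U^-$. The matrix
relating this basis to the canonical basis is unipotent upper triangular for
the lexicographic partial order on tableaux, and its entries off the
diagonal lie in $q\Z[q]$. We prove both assertions, as well as the
triangularity in every $V(\lambda)$.

The argument rests on one observation. Embed $V(\lambda)$ in a tensor product
of fundamental modules and expand its vectors in pure tensors. Then
{\em the leading coefficients of a bar-invariant vector are bar-invariant}.
One sees this by applying raising operators, using nothing but the
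comultiplication and irreducibility. Now all coefficients of a canonical
basis vector except one lie in $q\Z[q]$, which has no non-zero bar-invariant
element. So the exceptional coefficient is the only leading one, and that is
the triangularity.

Notation and textbook facts are collected in \S\ref{stab}. The observation is
proved in \S\ref{slemma} and the theorem in \S\ref{stheorem}. A small case is
worked out in \S\ref{sexample}. Our conventions are those of \cite{rs} and
\cite{jant}, and $\ell:=n-1$.

The relation to earlier work is as follows.
\begin{itemize}
\item
The proof in \cite{rs} attaches a monomial to each standard tableau. With the
help of a combinatorial lemma it expands this monomial twice, in divided
powers and in Kashiwara operators, and then factorizes the matrix relating
the two results. The same monomials underlie the earlier algorithm of Leclerc
and Toffin \cite{lt}. We need no monomial basis and neither expansion.
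\item
The closest work, and the shortest route to triangularity in $V(\lambda)$
that we know of, is de Graaf's \cite[\S3]{dg}, which follows Lusztig
\cite[27.3]{lusz}. It uses the quasi-$R$-matrix $\Theta$, the identity
$\Theta\overline{\Theta}=1$, and the integrality of the action of $\Theta$ to
construct recursively a canonical basis of the whole tensor product, and then
locates the canonical basis of $V(\lambda)$ inside it. Lemma~\ref{llead}
replaces all of this; we keep only the induction on the number of factors.
The statement of the lemma can be read off from the theory of $\Theta$. Our
contribution is its direct proof, which we have not seen elsewhere.
\item
Canonical bases of tensor products also give results that we do not reprove.
Brundan \cite{brun} expresses the entries of the matrix through
Kazhdan--Lusztig polynomials, and R\"ohrich \cite{roh} settles Littelmann's
conjecture for the tableau path models in the classical types and in $G_2$.
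\item
Three devices are borrowed. Projecting a tensor factor onto its highest
weight vector is a tool of Kashiwara's \cite{kash}. Examining a maximal term
of a bar-invariant element is the uniqueness argument of Kazhdan and Lusztig
\cite{kl}. Comparing two shapes by inserting columns is taken from \cite{rs}.
\end{itemize}

\section{Tableaux and Crystals}\label{stab}
The algebra $U$ is generated over $\Q(q)$ by $E_i$, $F_i$, $K_i^{\pm1}$ for
$1\le i\le\ell$. It acts on tensor products through
$\Delta(K_i)=K_i\otimes K_i$ and
\begin{equation}\label{ecomult}
\Delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes 1+K_i\otimes F_i .
\end{equation}

A {\em column} of height $r$ is a sequence $c(1)<\dots<c(r)$ in
$\{1,\dots,n\}$, written downwards. For columns of equal height, $c\le d$
means that $c(k)\le d(k)$ for all $k$. The fundamental module $V(\varpi_r)$
has a basis of weight vectors $v_c$ indexed by the columns of height $r$,
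the highest being that of $(1,\dots,r)$. The generator $F_i$ changes the
entry $i$ to $i+1$, and $E_i$ changes $i+1$ to $i$; the result is zero if
the entry to be changed is absent or the new entry is already present.

Let $\lambda=\sum m_r\varpi_r$ be dominant. A {\em tableau} of shape
$\lambda$ is a sequence $x=(x_1,\dots,x_m)$ of columns aligned at the top:
first $m_1$ of height $1$, then $m_2$ of height $2$, and so on. It is
{\em standard} if its rows weakly decrease from left to right. As in
\cite[\S3]{rs}, we write $x<y$ if $x_j<y_j$ at the first index $j$ where the
two tableaux differ.

The vectors $v_x:=v_{x_1}\otimes\dots\otimes v_{x_m}$ form a basis of
\[
V:=V(\varpi_1)^{\otimes m_1}\otimes\dots\otimes V(\varpi_\ell)^{\otimes m_\ell}.
\]
Let $\{v_x^*\}$ be the dual basis. The {\em support} of $w\in V$ is the set
of $x$ with $v_x^*(w)\ne0$. Let $v_\lambda$ be the tensor product of the
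highest weight vectors, and realize $V(\lambda)$ as
$Uv_\lambda=U^-v_\lambda\subseteq V$. The {\em standard monomials} are the
restrictions to $V(\lambda)$ of the $v_\sigma^*$ with $\sigma$ standard.

We say that $x$ has {\em weight} $\mu$ if $v_x$ has weight $\lambda-\mu$. An
entry $e$ in row $k$ contributes $\alpha_k+\dots+\alpha_{e-1}$ to $\mu$. So
the coefficient of $\alpha_r$ in $\mu$ is the number of entries greater than
$r$ in the top $r$ rows.

The {\em bar involution} of the $\Q$-algebra $U$ fixes $E_i$ and $F_i$ and
inverts $q$ and $K_i$. It induces an involution
$\overline{uv_\lambda}:=\overline{u}v_\lambda$ of $V(\lambda)$
\cite[11.9]{jant}, which preserves weight spaces and commutes with $E_i$ and
$F_i$. In $V(\varpi_r)$ every $v_c$ is bar-invariant, since it is obtained
from the highest weight vector by applying $F_i$'s.

Let $A\subset\Q(q)$ be the ring of functions regular at $q=0$, and let
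$U^-_\Z$ be the $\Z[q,q^{-1}]$-algebra generated by the divided powers
$F_i^{(k)}$. Write $\cL(\infty)$ for the crystal lattice of $U^-$, and
$(\cL(\lambda),\cB(\lambda))$ for the crystal base of $V(\lambda)$ generated
from $v_\lambda$ by the Kashiwara operators $\tF_i$. We use two standard
facts. The first provides the canonical basis, and the second labels it by
tableaux.
\begin{enumerate}
\item[(A)]
The canonical basis $\bB$ consists of bar-invariant weight vectors. It is a
basis of $U_\Z^-$ over $\Z[q,q^{-1}]$ and of $\cL(\infty)$ over $A$. The
non-zero vectors $Gv_\lambda$, $G\in\bB$, form an $A$-basis of
$\cL(\lambda)$, and reduction modulo $q$ matches the corresponding $G$
bijectively with $\cB(\lambda)$. See \cite{kash} or
\cite[Chapters 10, 11]{jant}.
\item[(B)]
The lattice $\cL:=\bigoplus Av_x$, with the classes of the $v_x$, is a
crystal base of $V$ \cite[Theorem 9.17]{jant}. Hence
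$\cL(\lambda)\subseteq\cL$. Modulo $q$, this inclusion identifies
$\cB(\lambda)$ with the set of standard tableaux \cite{kn}.
\end{enumerate}
For $\sigma$ standard, let $G(\sigma)$ be the element of $\bB$ with
$G(\sigma)v_\lambda\equiv v_\sigma$ modulo $q\cL$. Since
$\Delta(F_i^{(k)})=\sum_{a+b=k}q^{-ab}F_i^{(a)}K_i^b\otimes F_i^{(b)}$, the
algebra $U_\Z^-$ preserves the $\Z[q,q^{-1}]$-span of the $v_x$. As
$qA\cap\Z[q,q^{-1}]=q\Z[q]$, we get, for every tableau $x$,
\begin{equation}\label{ecoeff}
d_{x\sigma}:=v_x^*\bigl(G(\sigma)v_\lambda\bigr)\in\delta_{x\sigma}+q\Z[q].
\end{equation}

\begin{remark}
For completeness, here is a proof of the last sentence of (B). Let $\sigma$
be standard with $v_\sigma\neq v_\lambda$, and let $i+1$ be the least entry
that exceeds its row number. Form $\tau$ by lowering to $i$ all the entries
$i+1$ in the top $i$ rows; say there are $k$ of them. A column of $\sigma$
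containing $i$ begins with $1,\dots,i$, and hence so does every column to its
right. Thus the $k$ altered columns lie strictly to the left of all columns of
$\sigma$ containing $i$. It follows that $\tau$ is a standard tableau. No
column of $\tau$ contains $i+1$ without $i$, so the tensor product rule gives
$\tF_i^kv_\tau\equiv v_\sigma$. By induction on the sum of the entries, every
standard tableau comes from $\cB(\lambda)$, and both sets have
$\dim V(\lambda)$ elements. The recursion used here is that of \cite{lt} and
\cite[\S3]{rs}, so our labelling $G(\sigma)$ agrees with the one in \cite{rs}.
\end{remark}

\section{A Lemma on Leading Coefficients}\label{slemma}
This section contains the main step. It uses neither (A) nor (B), and
standardness plays no part in it.

\begin{lemma}\label{llead}
Let $w\in V(\lambda)$ be bar-invariant, and let $x$ be a maximal element of
its support. Then $v_x^*(w)$ is bar-invariant.
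\end{lemma}
\begin{proof}
We use induction on the number $m$ of columns. If $m\le1$, the $v_x$ are
bar-invariant and the claim is clear. Otherwise put $c:=x_1$ and write
$\lambda=\varpi+\nu$, where $V(\varpi)$ is the first factor of $V$. Since
$V(\lambda)\subseteq V(\varpi)\otimes V(\nu)$, each $z\in V(\lambda)$ has a
unique expression
\[
z=\sum_d v_d\otimes z_d,\qquad z_d\in V(\nu).
\]
By the maximality of $x$, we have $w_d=0$ for $d>c$, and $(x_2,\dots,x_m)$ is
maximal in the support of $w_c$, with coefficient $v_x^*(w)$. It therefore
suffices to show that $w_c$ is bar-invariant.

Let $\eta\colon V(\nu)\to\Q(q)$ take the coefficient of $v_\nu$; it commutes
with bar. If $z=uv_\lambda$ with $u\in U^-$, then by (\ref{ecomult}) $z$ is
$uv_\varpi\otimes v_\nu$ plus terms whose second factor has weight less than
$\nu$. So $\eta(z_c)=v_c^*(uv_\varpi)$, which shows that
\begin{equation}\label{elower}
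\text{the linear form $z\mapsto\eta(z_c)$ on $V(\lambda)$ commutes with bar.}
\end{equation}

Next, the summand $E_i\otimes K_i^{-1}$ of $\Delta(E_i)$ makes the first
column strictly smaller. So if $z_d=0$ for all $d>c$, then
$(E_iz)_d=E_iz_d$ for all $d\ge c$. In particular $E_iz$ satisfies the same
vanishing condition as $z$. Starting from $w$ and iterating, we find that
\begin{equation}\label{eraise}
(Ew)_c=Ew_c\quad\text{for every word $E=E_{i_1}\cdots E_{i_k}$, $k\ge0$.}
\end{equation}

Since $Ew$ is bar-invariant, (\ref{elower}) and (\ref{eraise}) show that
$\eta(Ew_c)$ is bar-invariant. Thus $y:=w_c-\overline{w_c}$ satisfies
$\eta(Ey)=0$ for every word $E$. If $y\ne0$, take a longest word $E$ with
$Ey\ne0$. Then $Ey$ is killed by every $E_i$, so it is a non-zero multiple of
$v_\nu$, because $V(\nu)$ is irreducible. This contradicts $\eta(Ey)=0$.
Hence $y=0$.
\end{proof}

\section{The Theorem}\label{stheorem}
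We first treat a single module and then pass to $U^-$.

\begin{proposition}\label{pmodule}
For every dominant $\lambda$ and every standard tableau $\sigma$ of shape
$\lambda$,
\[
G(\sigma)v_\lambda=v_\sigma+\sum_{x<\sigma}d_{x\sigma}v_x
\qquad\text{with } d_{x\sigma}\in q\Z[q].
\]
\end{proposition}
\begin{proof}
Let $x$ be maximal in the support of $G(\sigma)v_\lambda$. By
Lemma~\ref{llead}, the non-zero polynomial $d_{x\sigma}$ is bar-invariant,
hence constant. By (\ref{ecoeff}), $x=\sigma$ and $d_{\sigma\sigma}=1$. So
$\sigma$ is the only maximal element of the support, and as the support is
finite, all its other elements lie below $\sigma$.
\end{proof}

Consider the square matrix $D:=(d_{\tau\sigma})$ indexed by standard
tableaux. It records the values of the standard monomials on the canonical
basis of $V(\lambda)$. By the proposition, $D=1+N$, where $N$ has entries in
$q\Z[q]$ and $N_{\tau\sigma}=0$ unless $\tau<\sigma$. So $D$ is invertible,
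and $D^{-1}=1-N+N^2-\cdots$ has the same form. In particular the standard
monomials are a basis of $V(\lambda)^*$, and the dual basis
$\{v_\sigma^{**}\}$ of $V(\lambda)$ satisfies
\begin{equation}\label{emodule}
G(\sigma)v_\lambda=v_\sigma^{**}+\sum_{\tau<\sigma}d_{\tau\sigma}v_\tau^{**},
\end{equation}
where $\tau$ runs over standard tableaux of the same weight as $\sigma$.

Fix $\mu=\sum b_r\alpha_r$ with integers $b_r\ge0$, and call $\lambda$
{\em large} if $m_r\ge b_r$ for all $r$. The kernel of $u\mapsto uv_\lambda$
on $U^-$ is $\sum U^-F_r^{m_r+1}$ \cite[5.9, 5.15]{jant}. So for large
$\lambda$ this map is an isomorphism of $U^-_{-\mu}$ onto
$V(\lambda)_{\lambda-\mu}$. For $\sigma$ standard of shape $\lambda$ and
weight $\mu$, define $\fs(\sigma)\in U^-_{-\mu}$ by
$\fs(\sigma)v_\lambda=v_\sigma^{**}$. Equivalently, the $\fs(\sigma)$ are the
basis of $U^-_{-\mu}$ dual to the linear forms
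\[
f_\sigma(u):=v_\sigma^*(uv_\lambda).
\]

\begin{proposition}\label{ppatch}
Let $\lambda$ be large and let $\lambda':=\lambda+\varpi_r$. For $\sigma$
standard of shape $\lambda$ and weight $\mu$, form $\sigma'$ by inserting the
column $(1,\dots,r)$ just after the columns of height at most $r$. Then
$\sigma\mapsto\sigma'$ is an isomorphism of ordered sets onto the standard
tableaux of shape $\lambda'$ and weight $\mu$. Moreover
$\fs(\sigma')=\fs(\sigma)$ and $G(\sigma')=G(\sigma)$.
\end{proposition}
\begin{proof}
Every column of $\sigma$ of height greater than $r$ begins with $1,\dots,r$.
Otherwise that column, and with it the $m_r$ columns of height $r$, would have
an entry greater than $r$ in row $r$, giving $b_r>m_r$. So $\sigma'$ is
standard, and the weights of the columns after the new one do not involve
$\alpha_r$. The map is injective, and $\tau<\sigma$ if and only if
$\tau'<\sigma'$. It is onto because both sets have $\dim U^-_{-\mu}$ elements.

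Expand $F_{i_1}\cdots F_{i_k}v_{\lambda'}$ by (\ref{ecomult}). In each term,
every letter $F_i$ acts as $F_i$ on one tensor factor and as $K_i$ on the
factors before it. In a term contributing to $v_{\sigma'}$, no $F_i$ acts on
the new factor and no $F_r$ acts on a later one. The new factor thus meets
only the $K_i$ with $i\ne r$, and these fix it. Deleting it therefore matches
these terms with the terms of $F_{i_1}\cdots F_{i_k}v_\lambda$ contributing to
$v_\sigma$, without changing their coefficients. Hence $f_{\sigma'}=f_\sigma$
for all $\sigma$, and the dual bases agree. Finally, by (\ref{ecoeff}),
$G(\sigma)$ is the only element of $\bB\cap U^-_{-\mu}$ at which $f_\sigma$
takes a value outside $q\Z[q]$, and likewise for $\sigma'$. So
$G(\sigma')=G(\sigma)$.
\end{proof}

The sum of two large weights can be reached from either of them by adding
fundamental weights. Insertion does not change the number of entries $e$ in
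row $k$ for $e>k$, and these numbers determine a standard tableau of a given
shape. So the standard tableaux of weight $\mu$ for the various large shapes
are consistently identified, and their order, the $\fs(\sigma)$, and the
$G(\sigma)$ do not depend on $\lambda$. Taken over all $\mu$, the
$\fs(\sigma)$ form the {\em dual standard monomial theoretic basis} of $U^-$
defined in \cite[\S5]{rs}.

\begin{theorem}[{\cite[Theorem 5.2]{rs}}]\label{tmain}
The dual standard monomial theoretic basis and the canonical basis of $U^-$
are related by
\[
G(\sigma)=\fs(\sigma)+\sum_{\tau<\sigma}d_{\tau\sigma}\,\fs(\tau),\qquad
\fs(\sigma)=G(\sigma)+\sum_{\tau<\sigma}d'_{\tau\sigma}\,G(\tau),
\]
where $\tau$ runs over standard tableaux of the same weight as $\sigma$, and
all $d_{\tau\sigma}$ and $d'_{\tau\sigma}$ with $\tau<\sigma$ lie in $q\Z[q]$.
In particular, the $\fs(\sigma)$ form a $\Z[q]$-basis of
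$U_\Z^-\cap\cL(\infty)$, and $\fs(\sigma)\equiv G(\sigma)$ modulo
$q\cL(\infty)$.
\end{theorem}
\begin{proof}
The first formula is (\ref{emodule}) for large $\lambda$, and the second
follows with $(d'_{\tau\sigma})=D^{-1}$. The last sentence holds because
$\bB$ is a $\Z[q]$-basis of $U_\Z^-\cap\cL(\infty)$, by (A).
\end{proof}

\section{An Example}\label{sexample}
We illustrate the theorem and the role of maximality in the lemma. Take
$n=3$, $\mu=\alpha_1+\alpha_2$, and $\lambda=\varpi_1+\varpi_2$, so that
$v_\lambda=v_1\otimes v_{12}$. The standard tableaux of weight $\mu$ are
$\tau=(2,13)$ and $\sigma=(3,12)$, and $\tau<\sigma$. The canonical basis of
$U^-_{-\mu}$ is $\{F_1F_2,F_2F_1\}$, and
\[
F_1F_2v_\lambda=v_2\otimes v_{13}+q\,v_1\otimes v_{23},\qquad
F_2F_1v_\lambda=v_3\otimes v_{12}+q\,v_2\otimes v_{13}.
\]
So $G(\tau)=F_1F_2$, $G(\sigma)=F_2F_1$, and $d_{\tau\sigma}=q$, whence
\[
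\fs(\tau)=F_1F_2,\qquad \fs(\sigma)=F_2F_1-qF_1F_2 .
\]

For $w=F_2F_1v_\lambda$, the leading component $w_3=v_{12}$ is bar-invariant,
whereas $w_2=qv_{13}$ is not. It is (\ref{eraise}) that fails for the column
$2$. Indeed $E_2w_2=qv_{12}$, but $(E_2w)_2=(q+q^{-1})v_{12}$, the extra term
coming from the larger column $3$.

\end{document}
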